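\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round,authoryear]{natbib}
\newcommand{\Bidder}{\textnormal{\textsc{Bidder}}}
\newcommand{\Adversary}{\textnormal{\textsc{Adversary}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lowC}{\underline C}
\newcommand{\upC}{\overline C}
\newcommand{\bend}{\beta^{\mathrm{end}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Sharp Guarantees and the Exact Price of Anarchy\\ of the Repeated Virtual First-Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One good is allocated in each of $T$ rounds by a first-price auction in virtual money. \citet{Csoka26} showed that a player with budget share $\alpha$ can secure her fair floor $T\phi$ up to a sublinear loss, and deduced that the price of anarchy is at most $1.283$.

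We prove that for every integrable value distribution the loss is at most $a\phi\,(2+\log^+(T/a))$, where $a=(1-\alpha)/\alpha$. For a fixed share and distribution, the security level equals $T\phi-\kappa\log T+O(1)$ with an explicit $\kappa$, which is positive unless the value is deterministic. We also construct exact Nash equilibria that hold every player to her floor. They show that the asymptotic price of anarchy is exactly $1.2828\ldots$, even with equal endowments.
\end{abstract}

\section{Introduction}

\subsection{The mechanism and the headline results}

When a shared resource cannot be sold for cash, its users can be given credits and asked to bid for it. In the repeated virtual first-price auction, the highest bid wins each round and is deducted from the winner's credits. Credits left at the end are worthless.

\citet[Theorem~1]{Csoka26} proved that a player with budget share $\alpha$ and value distribution $D$ can secure $T\phi(\alpha,D)-o_D(T)$ against colluding opponents, where $\phi$ is the fair floor defined below. This bounds the Pareto price of anarchy by $1.283$. The true size of the loss was left open, as was the possibility that equilibria are more efficient than the guarantee implies. We settle both questions.

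Our first result replaces the separate estimates for different classes of distributions by one inequality. With $a=(1-\alpha)/\alpha$, the player can always secure
\begin{equation}\label{eq:headline}
\Bigl(T-a\bigl(2+\log^+(T/a)\bigr)\Bigr)\,\phi(\alpha,D).
\end{equation}
Thus her relative loss is bounded independently of $D$. Our second result identifies the loss up to a bounded term. The resulting bounds on the loss compare as follows; the first three rows are uniform in $\alpha$.
\begin{center}
\begin{tabular}{lll}
\hline
Values & \citet{Csoka26} & This paper\\ \hline
$V\le M$, $\phi\in C^2[0,1]$ & $O_D(\log T)$ & $M(3+\log T)$\\
$V\le M$ & $O_D(\sqrt T)$ & $M(3+\log T)$\\
$\E V^p<\infty$, $p>1$ & $O_D(T^{(p+3)/(2p+2)})$ & $(p+2)\|V\|_p\,T^{1/p}$\\
$\E V<\infty$, $\alpha$ fixed & $o_D(T)$ & exactly $\kappa\log T+O(1)$\\ \hline
\end{tabular}
\end{center}
The order $\log T$ and the exponent $1/p$ are optimal. This answers Questions Q2 and Q3 of that paper.

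Our third result is that, for every share vector, the worst case over exact Bayesian Nash equilibria is asymptotically the same as the worst case of the floors. In particular, the constant $1.283$ can be lowered only by removing its rounding.

\subsection{The fair floor}

If $Q$ is the quantile function of $D$, the floor is
\[
\phi(\alpha,D)=\Phi(a):=\int_0^1Q(r)\,r^a\,dr,\qquad a=\frac{1-\alpha}{\alpha}.
\]
It is the player's utility when each player $j$ has a uniform value rank $r_j$ and the largest $r_j^{1/\alpha_j}$ wins \citep{Csoka25}. The floors of all players are therefore jointly feasible.

\subsection{Why no regularity should be needed}

The floor is concave in the share $\alpha$. Fluctuations of the share therefore hurt the player, and the earlier proof controls this effect by a bound on $\phi''$. But the floor is \emph{convex} in $a$, the ratio of the opponents' money to hers. In that coordinate, a tangent line bounds the continuation value from below with no remainder term. Moreover, the optimal bids in the linearized game are bounded even when values are not, so no truncation is needed.

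\subsection{Relation to prior work}

The closest work is \citet{Csoka26}. From it we take the aggregation of the opponents, the induction with barriers, and the linear tangent game with its bid function $B_a$. The changes of coordinate, the barriers, the second-order analysis and the equilibria are new. The floor and the static constant behind $1.283$ are due to \citet[Theorem~6.2]{Csoka25}. We rederive that constant because we need its exact value and instances that approach it.

Robust guarantees for this auction, measured against a player's ideal utility, go back to \citet{GBI21}; see also \citet{BFT23} and \citet{Lin25}. \citet{Lin26a} improve the guaranteed fraction by changing the payment rule. \citet{Lin26b} attain the optimal fraction in a more general scheduling model, with a different mechanism and loss $\widetilde O(\sqrt{nT})$. \citet{BJ24} study convergence rates when the designer knows the distributions. The budget dynamics are those of poorman bidding games \citep{AHI18}.

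Our equilibria use the idea of \citet{BK87} that a terminal phase with payoffs above the minmax levels can enforce earlier play. Here the minmax levels move with the budgets, so the players must also be steered to budgets at which such a phase exists.

\section{Model, benchmark, and main theorems}

\subsection{The repeated virtual-budget mechanism}

There are $n\ge2$ players with positive initial budget shares $\alpha_1,\dots,\alpha_n$. In each of $T$ rounds, player $i$ privately draws a value from a nonnegative integrable distribution $D_i$, independently of everything else. Bids are simultaneous and cannot exceed the bidder's remaining budget. The highest bidder gains her value and loses her bid from her budget. The winner, the payment and the budgets are public. Ties are broken uniformly at random, although Theorems~\ref{thm:main} and~\ref{thm:second} hold for every tie-breaking rule.

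Fix a player $i$ with share $\alpha\in(0,1)$, distribution $D$ and total utility $U_i$. Put
\[
\lowC_T=\sup_{\sigma_i}\inf_{\bar\sigma_{-i}}\E U_i,\qquad
\upC_T=\inf_{\sigma_{-i}}\sup_{\sigma_i}\E U_i .
\]
Here $\bar\sigma_{-i}$ ranges over joint, possibly collusive strategies, and $\sigma_{-i}$ over profiles of individual strategies. For $n=2$, with ties broken against $i$, these are the auxiliary values of \citet{Csoka26}.

\subsection{The fair-floor function}

By randomizing within atoms, the player can write her value as $Q(r)$ with $r$ uniform on $(0,1)$. We abbreviate $\phi(\alpha,D)$ to $\phi(\alpha)$ or $\phi$, and set $\phi(0)=0$. Define
\[
B_a(r)=a\,r^{-1-a}\int_0^rQ(s)s^a\,ds=a\int_0^1Q(rs)s^a\,ds .
\]
This function is continuous and nondecreasing, and $B_a(1)=a\Phi(a)$. For $D\not\equiv0$, let
\begin{equation}\label{eq:kappa}
\kappa(\alpha,D)=\frac{-\phi''(\alpha)}{2(1-\alpha)\phi'(\alpha)^2}\int_0^1r^aB_a(r)^2\,dr .
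\end{equation}
For example, uniform values on $[0,1]$ give $\kappa=\alpha(1-\alpha)/((1+\alpha)(1+2\alpha))$.

\subsection{Pareto price of anarchy}

Let $\mathcal U$ be the set of expected-utility vectors of one-round randomized allocation rules. Inequalities between vectors are coordinatewise. The \emph{price of anarchy} of a vector $x$ is the infimum of the $\lambda\ge1$ for which no $u\in\mathcal U$ satisfies $u>\lambda x$. Let $\Lambda(\alpha_1,\dots,\alpha_n)$ be the supremum, over all distribution profiles, of the price of anarchy of $(\phi(\alpha_i,D_i))_i$.

Let $\psi:[0,1)\to[0,\infty)$ be the inverse of the increasing concave function $g(t)=t(1-e^{-1/t})$. The function
\[
J(\lambda)=\int_0^\infty\psi(e^{-t}/\lambda)\,dt\qquad(\lambda>1)
\]
decreases continuously from $\infty$ to $0$. Define $\lambda^*$ by $J(\lambda^*)=1$. Numerically, $\lambda^*=1.2828\ldots$.

\subsection{Main theorems}

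Put $P_T(a)=T-2a-a\log\frac{T-a}{a}$ if $T>2a$, and $P_T(a)=0$ otherwise.

\begin{theorem}[Distribution-free guarantee]\label{thm:main}
For every nonnegative integrable $D$, every $\alpha\in(0,1)$ and every $T$,
\[
P_T(a)\,\phi(\alpha,D)\le\lowC_T\le\upC_T\le\bigl(T+(n-1)^2\bigr)\phi(\alpha,D).
\]
Explicit strategies achieve both outer bounds. The player's strategy uses only $D$, her current value and share, the remaining horizon, and private randomization. In particular, she can secure \eqref{eq:headline}.
\end{theorem}

\begin{theorem}[Second-order term]\label{thm:second}
Fix $n$, $\alpha\in(0,1)$ and a nonnegative integrable $D\not\equiv0$. Then $\lowC_T$ and $\upC_T$ both equal
\[
T\phi(\alpha,D)-\kappa(\alpha,D)\log T+O(1).
\]
The coefficient $\kappa$ is positive unless $D$ is a point mass. For every $\alpha$,
\[
\sup_D\frac{\kappa(\alpha,D)}{a\,\phi(\alpha,D)}=\frac23 .
\]
\end{theorem}

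\begin{theorem}[Exact price of anarchy]\label{thm:poa}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix the shares. Consider all distribution profiles and all accumulation points, as $T\to\infty$, of per-round utility vectors of exact Bayesian Nash equilibria. The supremum of their prices of anarchy is $\Lambda(\alpha_1,\dots,\alpha_n)$. The same holds for $o(T)$-equilibria.
\item Always $\Lambda\le\lambda^*$, and $\Lambda(1/n,\dots,1/n)\to\lambda^*$ as $n\to\infty$.
\item Put $a_i=(1-\alpha_i)/\alpha_i$. If $T>2\max_ia_i$, the per-round utility vector of every equilibrium has price of anarchy at most $\lambda^*\max_iT/P_T(a_i)$, whatever the distributions.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Section~\ref{sec:bounds}, and Theorem~\ref{thm:poa} in Section~\ref{sec:eq}. Theorem~\ref{thm:main} is trivial for $D\equiv0$, so we exclude this case until Section~\ref{sec:eq}.

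\section{Reduction to the Bidder--Adversary game}\label{sec:reduction}

Call the fixed player \Bidder{} and her opponents, collectively, \Adversary. Only the highest opposing bid $e$ affects her current utility and her next share. Since money can be rescaled, we may use either of two normalizations.

If her own budget is $1$, the opponents hold $a$ in total. The next state is
\begin{equation}\label{eq:a-step}
a+a\,\frac{b}{1-b}\quad\text{if she wins with bid $b$},\qquad a-e\quad\text{if she loses}.
\end{equation}
If the total budget is $1$, write $z(b)=b/(1-b)$. The next share is
\begin{equation}\label{eq:alpha-step}
\alpha-(1-\alpha)z(b)\quad\text{if she wins},\qquad \alpha+\alpha z(e)\quad\text{if she loses}.
\end{equation}
Our lower bounds hold against every $e$ up to the opponents' total budget. In our upper bounds, the richest opponent submits $e$ and the others bid zero. In the second normalization this is feasible whenever $e\le(1-\alpha)/(n-1)$.

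\section{Proof ingredients}

\subsection{Barrier propagation}

Suppose that with $m-1$ rounds left \Bidder{} can secure a function $L_{m-1}$ of the state. Suppose also that she has a bid rule under which, against every fixed $e$, her current utility plus $L_{m-1}$ at the next state has expectation at least $L_m$ at the current state. Then she can secure $L_m$ with $m$ rounds left. To see this, condition on the past and on the opponents' information, of which her current rank is independent.

The same induction gives upper bounds from a distribution of $e$ that works against every bid rule. All rules below are piecewise continuous in the state, so they concatenate to measurable strategies.

\subsection{Analytic properties of the fair-floor curve}

\begin{lemma}\label{lem:analytic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\phi$ is continuous and concave on $[0,1]$ and smooth on $(0,1]$, with $\phi'\ge\phi'(1)>0$. Unless $D$ is a point mass, $\phi''<0$. If $V\le M$, then $\phi'\le M$.
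\item On $[0,\infty)$, $\Phi$ is convex, $a\Phi(a)$ is concave, and $0<-\Phi'(a)\le\Phi(a)/(1+a)$.
\item The coefficient $\kappa$ is a smooth function of $\alpha\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q$ is integrable and bounded near $0$, we may differentiate $\Phi(a)$ and $B_a(r)$ in $a$ under the integral sign. The derivatives of $B_a(r)$ are bounded uniformly in $r$, locally in $a$. Thus $\Phi$ is smooth, strictly decreasing and convex, and it tends to $0$ at infinity.

Write $Q(r)=\nu([0,r))$ almost everywhere, with $\nu$ a measure on $[0,1)$. With $x=-(\log s)/\alpha$, Fubini's theorem gives
\begin{equation}\label{eq:layers}
\phi=\alpha\!\int(1-e^{-x})\,\nu(ds),\quad
\phi'=\int(1-e^{-x}-xe^{-x})\,\nu(ds),\quad
-\alpha\phi''=\int x^2e^{-x}\,\nu(ds).
\end{equation}
This proves (i), and (iii) follows. Finally, $(1+a)\Phi(a)=\int(1-s^{1+a})\,\nu(ds)$ is nondecreasing and concave. Its monotonicity gives the bound on $-\Phi'$. Subtracting the convex function $\Phi$ shows that $a\Phi(a)$ is concave.
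\end{proof}

\subsection{The perturbed tangent game}

Let $a>0$, and let $N\in C^1(\mathbb R)$ satisfy $N(0)=0$ and $|N'|\le\delta\le1/4$. Put $G(x)=(x-N(x))/a$. In the \emph{tangent game}, \Bidder{} sees a uniform rank $r$ and chooses $x\ge0$, while \Adversary{} chooses $y\ge0$. Her payoff is $Q(r)-x$ if $x>y$, and $G(y)$ if $x<y$. A tie may be resolved either way. The \emph{linear} case $N=0$ was solved for bounded $Q$ by \citet[Lemma~6]{Csoka26}, and we extend that argument.

\begin{lemma}\label{lem:tangent}
There is a continuous nondecreasing function $B\ge0$ on $[0,1]$, with $\|B\|_\infty\le2a\Phi(a)$ and $\|B-B_a\|_\infty\le4\delta a\Phi(a)$, such that the game has value
\[
v=G(B(1))=\Phi(a)-\int_0^1r^aN(B(r))\,dr .
\]
\Bidder{} secures $v$ by choosing $B(r)$. \Adversary{} holds her to $v$ by a random choice in $[0,B(1)]$. In the linear case, $B=B_a$ and $v=\Phi(a)$.
\end{lemma}

\begin{proof}
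On bounded continuous functions on $(0,1]$, the right-hand side of
\[
B(r)=B_a(r)+N(B(r))-a\,r^{-1-a}\int_0^rs^aN(B(s))\,ds
\]
is a contraction with constant $2\delta\le1/2$. Its fixed point satisfies $\|B-B_a\|_\infty\le2\delta\|B\|_\infty$, which gives both norm bounds. With $u=G(B)$, the equation reads $r^{1+a}u(r)=\int_0^rs^a(Q-N(B))\,ds$. Taking $r=1$ gives the formula for $v$. Also, $u$ and $B$ are locally absolutely continuous, and
\begin{equation}\label{eq:ode}
ru'=Q-B-u\quad\text{almost everywhere}.
\end{equation}

The sum $W=B+u$ is an increasing function of $u$. Suppose that $W(r_0)>Q(r_0)$ for some $r_0<1$. As $r$ decreases from $r_0$, \eqref{eq:ode} makes $u$ and $W$ increase, while $Q$ does not increase. Hence $ru'\le Q(r_0)-W(r_0)<0$ on $(0,r_0)$, contradicting boundedness. So $u'\ge0$, and $B$ is nondecreasing. If $B(r_0)<0$, then $ru'\ge-W(r_0)>0$ on $(0,r_0)$, again a contradiction. Thus $B\ge0$, and we extend it continuously to $0$.

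Integrating $(ru)'=Q-B$ gives
\begin{equation}\label{eq:equalize}
\int_t^1(Q-B)\,dr+tG(B(t))=v\qquad(0\le t\le1).
\end{equation}
Let \Bidder{} use $B$ against a fixed $y$. Almost everywhere on $\{B=y\}$ we have $u'=0$, hence $Q-B=G(y)$, so the tie rule is irrelevant. Let $t$ be the measure of $\{B<y\}$. Her payoff is $\int_t^1(Q-B)\,dr+tG(y)$, and $y\ge B(t)$ if $t>0$. By \eqref{eq:equalize}, the payoff is at least $v$.

Now let \Adversary{} choose $y=B(S)$, where $S$ has the continuous distribution function
\[
H(t)=\exp\Bigl(-\int_t^1\frac{ds}{s\,G'(B(s))}\Bigr).
\]
Even if ties are resolved as she prefers, any choice of \Bidder{} at rank $r$ yields at most
\[
\Pi(r,t)=H(t)\bigl(Q(r)-B(t)\bigr)+\int_t^1G(B(s))\,dH(s)
\]
for some $t\in[0,1]$. By \eqref{eq:ode}, $HB'=H'\,(Q-B-u)$. Hence $\partial_t\Pi(r,t)=H'(t)(Q(r)-Q(t))$, and $t=r$ is a maximizer. By Fubini's theorem, $\int_0^1\Pi(r,r)\,dr$ is the $dH$-average of \eqref{eq:equalize}, which is $v$.
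\end{proof}

\section{Finite-horizon bounds}\label{sec:bounds}

\subsection{The lower bound in Theorem~\ref{thm:main}}

We use the state $a$ and the transitions \eqref{eq:a-step}. Put $c(\theta)=\theta-\log(1-\theta)$, so that $c(\theta)\ge2\theta$. Differentiation shows that
\[
P_m(a)=\sup_{0\le\theta<1}\bigl(\theta m-c(\theta)a\bigr),
\]
with maximizer $\theta=1-a/(m-a)$ when $m>2a>0$. We use this formula also to define $P_m(0)=m$.

We prove by induction that \Bidder{} can secure $L_m(a)=P_m(a)\Phi(a)$. If $m\le2a$, there is nothing to prove. If $a=0$, she wins every round by bidding half of her budget. Otherwise, fix the maximizer $\theta$, write $c=c(\theta)$, and set
\[
F(s)=\bigl(\theta(m-1)-cs\bigr)\Phi(s),\qquad \ell=-F'(a),\qquad \Delta=\theta\Phi(a).
\]
Then $F\le L_{m-1}$ on $[0,\infty)$ and $F(a)+\Delta=L_m(a)$. By Lemma~\ref{lem:analytic}(ii), $F$ is convex. Therefore
\begin{equation}\label{eq:support}
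L_{m-1}(s)\ge F(a)-\ell\,(s-a)\qquad(s\ge0).
\end{equation}

Write $\sigma=-\Phi'(a)>0$. Using $\Phi(a)\ge(1+a)\sigma$ and $c\ge2\theta$, we obtain
\begin{align*}
\ell-\Delta&=\bigl(\theta(m-1)-ca\bigr)\sigma+(c-\theta)\Phi(a)\\
&\ge\sigma\bigl(\theta(m-a)+c-2\theta\bigr)\ge\sigma\theta(m-a)>0 .
\end{align*}
Define $\hat a=a\ell/(\ell-\Delta)$. By the convexity of $\Phi$,
\[
\Phi(\hat a)\ge\Phi(a)-\sigma\,\frac{a\Delta}{\ell-\Delta}
\ge\Phi(a)\Bigl(1-\frac a{m-a}\Bigr)=\Delta .
\]
Thus $\tau=\Delta/\Phi(\hat a)\le1$. At rank $r$, \Bidder{} bids the fraction $b(r)$ of her budget given by
\[
a\ell\,\frac{b(r)}{1-b(r)}=\tau B_{\hat a}(r).
\]
Since $\tau B_{\hat a}(1)=\hat a\Delta$, her largest bid is $\Delta/\ell<1$.

By \eqref{eq:a-step} and \eqref{eq:support}, her current utility plus continuation exceeds $F(a)$ by at least $Q(r)-\tau B_{\hat a}(r)$ if she wins, and by at least $\ell e$ if she loses. If $e>\Delta/\ell$, she loses surely and $\ell e>\Delta$. If $e\le\Delta/\ell$, put $y=a\ell e/(1-e)$. Comparing $b(r)$ with $e$ is the same as comparing $\tau B_{\hat a}(r)$ with $y$, and
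\[
\ell e=\frac{(1-e)y}{a}\ge\frac{(1-\Delta/\ell)\,y}{a}=\frac y{\hat a}.
\]
Her excess therefore dominates the payoff of the linear tangent game with parameter $\hat a$ and quantile function $\tau Q$, in which she plays optimally. By Lemma~\ref{lem:tangent}, its expectation is at least $\tau\Phi(\hat a)=\Delta$. In both cases she secures $F(a)+\Delta=L_m(a)$. \qed

\subsection{The upper bound in Theorem~\ref{thm:main}}

Put $k=n-1$ and use the transitions \eqref{eq:alpha-step}. We show that the opponents can hold \Bidder{} to $U_m(\alpha)=(m+k^2)\phi(\alpha)$. This is clear if $m=0$ or $\alpha=1$. If $\alpha=0$, positive opposing bids hold her to zero.

Otherwise let $\ell=U_{m-1}'(\alpha)\ge m\phi'(\alpha)$, and put $x=\ell(1-\alpha)z(b)$ and $y=\ell(1-\alpha)z(e)$. By concavity, her current utility plus continuation exceeds $U_{m-1}(\alpha)$ by at most $Q(r)-x$ if she wins, and by at most $y/a$ if she loses. This is the linear tangent game. Lemma~\ref{lem:tangent} provides a random $e$ with $z(e)\le\phi/(\alpha\ell)$ that holds the expected excess to $\phi=U_m(\alpha)-U_{m-1}(\alpha)$.

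The richest opponent bids $\min\{e,(1-\alpha)/k\}$. If $\phi/(\alpha\ell)\le z((1-\alpha)/k)$, the cap never binds. If $\alpha<(1-\alpha)/k$, the capped bid still beats every feasible bid of \Bidder, so the cap only lowers $y$. In the remaining case,
\[
\alpha\ge\frac1{k+1}\qquad\text{and}\qquad\frac{\phi}{\alpha\ell}>\frac{1-\alpha}{k-1+\alpha}.
\]
Concavity then gives
\[
m\bigl(\phi(1)-\phi(\alpha)\bigr)\le\ell(1-\alpha)<\Bigl(1+\frac{k-1}{\alpha}\Bigr)\phi(\alpha)\le k^2\phi(\alpha).
\]
So $U_m(\alpha)\ge m\phi(1)=m\E V$, which bounds her payoff under all strategies. \qed

\subsection{Bounded values and moment rates}

\begin{corollary}
Uniformly in $\alpha$, the loss $T\phi-\lowC_T$ is at most $M(3+\log T)$ if $V\le M$, and at most $(p+2)\|V\|_pT^{1/p}$ if $\E V^p<\infty$ with $p>1$. For no $p>1$ can the exponent $1/p$ be lowered.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the loss is at most $\min\{T,\,a(2+\log^+(T/a))\}\,\phi$. If $V\le M$, then $a\phi\le(1-\alpha)M$. Since $(1-\alpha)\log^+(1/a)\le1$, the first bound follows.

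H\"older's inequality gives $\phi\le\|V\|_p\,a^{1/p-1}$. For $a>T$, this yields $T\phi\le\|V\|_pT^{1/p}$. For $a\le T$, use $(a/T)^{1/p}\log(T/a)\le p$.

For sharpness, take $n=2$ and $a=2T$. The opponent can outbid the player's entire budget in every round, so the loss is $T\Phi(2T)$. For $Q(r)=(1-r)^{-1/q}$ with $q>p$, the $p$-th moment is finite and this loss has order $T^{1/q}$.
\end{proof}

\subsection{The second-order term}

\begin{lemma}[One-step expansion]\label{lem:step}
Let $I\subset(0,1)$ be a compact interval, let $\zeta$ be smooth on $[0,1]$, and put $F_m=m\phi-\zeta\log m$. Consider one round followed by the continuation payoff $F_m$ of the next share. For large $m$, uniformly in $\alpha\in I$, \Bidder{} can secure, and the opponents can hold her to,
\[
F_m(\alpha)+\phi(\alpha)-\frac{\kappa(\alpha)}m+O\Bigl(\frac{\log m}{m^2}\Bigr).
\]
Both sides use bids of size $O(1/m)$.
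\end{lemma}

\begin{proof}
Since $\phi'\ge\phi'(1)>0$, the function $F_m$ is strictly increasing on $[0,1]$ for large $m$. The cost of winning and the gain from losing,
\[
X(z)=F_m(\alpha)-F_m(\alpha-(1-\alpha)z),\qquad Y(z)=F_m(\alpha+\alpha z)-F_m(\alpha),
\]
are therefore increasing in $z$. For any fixed $K$ and $z\le K/m$, Taylor's theorem gives
\begin{align*}
X(z)&=(1-\alpha)\phi'\,mz+O(m^{-1}\log m),\\
X(z)-aY(z)&=-\tfrac12(1-\alpha)\phi''\,mz^2+O(m^{-2}\log m).
\end{align*}
Put $R=2\max_I a\phi$, and choose $K$ so that $X(K/m)\ge R$ for all $\alpha\in I$ and large $m$. Whenever $X\le R$, we then have
\begin{equation}\label{eq:Y}
Y=\frac{X-\epsilon X^2}{a}+O\Bigl(\frac{\log m}{m^2}\Bigr),\qquad
\epsilon=\frac{-\phi''}{2m(1-\alpha)\phi'^2}.
\end{equation}

Fix a $C^1$ function $N_0$ with bounded derivative that equals $x^2$ on $[0,R]$. Apply Lemma~\ref{lem:tangent} with $N=\epsilon N_0$. Then $0\le B\le R$ and $\|B-B_a\|_\infty=O(1/m)$, so \eqref{eq:kappa} gives $v=\phi-\kappa/m+O(m^{-2})$.

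Each side converts its optimal tangent choice into a bid by inverting $b\mapsto X(z(b))$. These bids are $O(1/m)$, hence feasible. After subtracting $F_m(\alpha)$, the payoff from a win is exactly the tangent payoff. By \eqref{eq:Y}, the payoff from a loss is the tangent payoff up to $O(m^{-2}\log m)$, provided $X(z(e))\le B(1)$. This covers all bids of the opponents' strategy. Against a larger $e$, \Bidder{} loses surely, and the monotonicity of $Y$ gives her at least $G(B(1))-O(m^{-2}\log m)$. Since $G(B(1))=v$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $\alpha_0$ be the initial share and let $I=[\alpha_0/2,(1+\alpha_0)/2]$. Choose a smooth $\chi:[0,1]\to[0,1]$ supported in $I$ with $\chi(\alpha_0)=1$. For a large $m_0$, define a sequence by $c_{m+1}=c_m+Cm^{-2}\log m$ for $m\ge m_0$, with $C$ and $c_{m_0}$ large. This sequence is bounded. For any $\zeta$ as in Lemma~\ref{lem:step},
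\begin{equation}\label{eq:increment}
F_{m+1}-F_m=\phi-\zeta/m+O(m^{-2}).
\end{equation}

\emph{Upper bound.} Take $\zeta=\chi\kappa$. We claim that for $m\ge m_0$ the opponents can hold \Bidder{} to $F_m+c_m$ from every share. Theorem~\ref{thm:main} gives this for $m=m_0$. It also gives it for all $m$ outside $I$, where $\zeta=0$. On $I$ we have $\zeta\le\kappa$, so Lemma~\ref{lem:step} and \eqref{eq:increment} give the induction step.

\emph{Lower bound.} Let $I'=[\alpha_0/4,1]$. By Theorem~\ref{thm:main}, there is $A\ge\max_I\kappa$ such that \Bidder{} can secure $m\phi-A\log m$ on $I'$ for all $m\ge2$. Take $\zeta=\chi\kappa+(1-\chi)A$. We claim that she can secure $F_m-c_m$ on $I'$ for $m\ge m_0$. This holds for $m=m_0$, and for all $m$ on $I'\setminus I$, where $\zeta=A$. From a share in $I$, her bids of size $O(1/m)$ keep the next share in $I'$. Since $\zeta\ge\kappa$ on $I$, Lemma~\ref{lem:step} and \eqref{eq:increment} again give the induction step.

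In both cases $\zeta(\alpha_0)=\kappa(\alpha_0)$, which proves the expansion. The positivity of $\kappa$ follows from Lemma~\ref{lem:analytic}(i).

\emph{The constant $2/3$.} We may assume that $D$ is not a point mass. For $s\in(0,1]$, put
\[
\gamma(s)=\frac{B_a(s^\alpha)}{1-\alpha}=\int\bigl(1-t^{1/\alpha}/s\bigr)_+\,\nu(dt).
\]
Then $\gamma$ is nondecreasing and nonconstant, and $s\gamma(s)$ is convex. For $\gamma_x(s)=(1-e^{-x}/s)_+$, integration over $(0,1)$ gives
\[
\int\gamma_x=1-e^{-x}-xe^{-x},\quad
\int(1+\log s)\gamma_x=\frac{x^2e^{-x}}2,\quad
\int\gamma_x^2=1-e^{-2x}-2xe^{-x}.
\]
Comparison with \eqref{eq:layers} shows that $\phi=\alpha\gamma(1)$, $\phi'=\int\gamma$ and $-\alpha\phi''=2\int(1+\log s)\gamma$. Hence
\begin{equation}\label{eq:ratio}
\frac{\kappa}{a\phi}=\frac{\int(1+\log s)\gamma\cdot\int\gamma^2}{\gamma(1)\bigl(\int\gamma\bigr)^2}.
\end{equation}

As $x$ ranges over $(0,\infty)$, the ratio $\int\gamma_x/\gamma_x(1)=1-x/(e^x-1)$ takes every value in $(0,1)$. So some multiple $\tilde\gamma$ of some $\gamma_x$ has the same integral as $\gamma$ and the same value at $1$. The function $s(\gamma-\tilde\gamma)$ is nonnegative on $(0,e^{-x}]$, convex on $[e^{-x},1]$, and zero at $1$. Thus $\tilde\gamma-\gamma$ is first nonpositive and then nonnegative, and it has integral zero. Its integrals against the nondecreasing functions $1+\log s$ and $\tilde\gamma+\gamma$ are therefore nonnegative. So \eqref{eq:ratio} is at most its value at $\gamma_x$, namely
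\[
\frac{\frac12x^2\,(e^{2x}-1-2xe^x)}{(e^x-1)(e^x-1-x)^2}.
\]
This value is attained by a Bernoulli distribution, and it tends to $2/3$ as $x\to0$.

To bound it by $2/3$, use $e^x-1-x\ge\frac12x^2(1+x/3)$. It then suffices to show
\[
e^{2x}-1-2xe^x\le\tfrac23(1+x/3)(e^x-1)(e^x-1-x).
\]
The coefficients of $x^j/j!$ vanish on both sides for $j\le2$. For $j\ge3$, the left coefficient is $2^j-2j$, and the right one is
\[
\tfrac23\Bigl(2^j-2-j+\tfrac j3\,(2^{j-1}-1-j)\Bigr)\ge2^j-2-\tfrac43j\ge2^j-2j .\qedhere
\]
\end{proof}

\section{Exact equilibria at the fair floor}\label{sec:eq}

\subsection{Bernoulli instances}

Let player $i$ have value $1$ with probability $p_i\in(0,1)$, and value $0$ otherwise. Put $h_i=-\log(1-p_i)$ and $h(S)=\sum_{i\in S}h_i$. For a positive share vector $\beta$, the floors are
\[
f_i(\beta)=\beta_i(1-e^{-h_i/\beta_i}).
\]
Let $\beta^*$ be the share vector proportional to $h$. At $\beta^*$ the floors sum to $\E\max_iV_i$, so they are Pareto optimal. In this section $\alpha$ denotes the whole vector of initial shares.

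\begin{proposition}\label{prop:folk}
Suppose that $\alpha\ne\beta^*$. For every $x\in\mathcal U$ with $x\ge f(\alpha)$ and every large $T$, the auction has an exact Bayesian Nash equilibrium with expected-utility vector $Tx+O(1)$.
\end{proposition}

For a nonempty ordered list $\pi=(i_1,\dots,i_k)$ of distinct players, define the \emph{priority vector} $w^\pi$ by $w^\pi_{i_j}=p_{i_j}\prod_{l<j}(1-p_{i_l})$, with zeros for unlisted players. Let $\mathcal P$ be the convex hull of these vectors, and put
\[
\mathcal Q=\Bigl\{u\ge0:\ \sum_{i\in S}u_i\le1-e^{-h(S)}\text{ for all }S\Bigr\}.
\]
Clearly $\mathcal P\subseteq\mathcal U\subseteq\mathcal Q$.

\begin{lemma}\label{lem:polytope}
Every $u\in\mathcal Q$ with $u\ge f(\beta)$ belongs to $\mathcal P$. If $\beta\ne\beta^*$, some $x\in\mathcal P$ satisfies $x>f(\beta)$.
\end{lemma}

\begin{proof}
The function $1-e^{-h(S)}$ is nondecreasing and submodular, and it vanishes at the empty set. By the theorem of \citet{Edmonds70}, the vertices of $\mathcal Q$ are its vectors of marginal increments along ordered subsets. These are $0$ and the $w^\pi$. Every $w^\pi$ satisfies $\sum_iw^\pi_i/p_i\ge1$. The edges leaving $0$ run along the coordinate axes and end on the hyperplane $\sum_iu_i/p_i=1$. Cutting along this hyperplane therefore creates no new vertex, so
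\[
\mathcal P=\mathcal Q\cap\Bigl\{\sum_iu_i/p_i\ge1\Bigr\}.
\]
Concavity gives $f_i(\beta)\ge\beta_ip_i$, which proves the first claim.

For nonempty $S$, Jensen's inequality and the monotonicity of $g$ give
\[
\sum_{i\in S}f_i(\beta)\le\beta(S)\bigl(1-e^{-h(S)/\beta(S)}\bigr)\le1-e^{-h(S)}.
\]
The second inequality is strict for proper subsets. The first is strict for the full set when $\beta\ne\beta^*$. So $(1+\epsilon)f(\beta)\in\mathcal Q$ for small $\epsilon>0$, and the first claim applies.
\end{proof}

\subsection{Schedules and their enforcement}

Assume $\alpha\ne\beta^*$, and relabel the players so that $\alpha_1>\beta_1^*$. Let $w$ be the priority vector of $(1,\dots,n)$, and let $\underline w=\min_iw_i>0$. Fix an integer $m_0\ge2n^2/\underline w$. Choose $0<\varepsilon\le\min\{\underline w/2,\,1/(4m_0)\}$ so small that the share vector $\bend$ proportional to $(1,\varepsilon,\dots,\varepsilon^{n-1})$ has $\bend_1>\beta_1^*$. Then
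\begin{equation}\label{eq:end}
w_1=p_1>f_1(\bend),\qquad w_i\ge f_i(\bend)+\underline w/2\quad(i\ge2).
\end{equation}

A \emph{schedule} is a finite sequence of rounds of the three kinds below. A player's \emph{nominal budget} is her initial budget minus her payments in burning rounds. The number $\eta>0$ will be chosen last.
\begin{itemize}
\item A \emph{priority round} has a list $\pi=(i_1,\dots,i_k)$. Player $i_j$ has \emph{cap} $(k+1-j)\eta$. She bids her cap if her value is $1$ or if $j=k$, and otherwise bids zero. Unlisted players have cap zero and bid zero. The expected utilities are $w^\pi$.
\item In a \emph{burning round}, a named player bids a prescribed positive amount below her nominal budget, whatever her value. The others bid zero.
\item In a \emph{closing round}, the nominal shares are $\bend$. Each player bids $2\varepsilon$ times her nominal budget if her value is $1$, and zero otherwise. The expected utilities are $w$.
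\end{itemize}
Every schedule ends with a \emph{final block} at nominal shares $\bend$. This block consists of some priority rounds with list $(1,\dots,n)$, followed by $m_0$ closing rounds. No other closing rounds occur. A schedule is \emph{admissible} if every round before the final block satisfies
\begin{equation}\label{eq:safe}
u\ge mf(\beta)+n^2\one .
\end{equation}
Here $\beta$ is the nominal share vector at the start of the round, $m$ is the number of later rounds, and $u$ is their total expected-utility vector.

\begin{lemma}\label{lem:enforce}
For small enough $\eta$, an admissible schedule of length $T$ is the path of an exact Bayesian Nash equilibrium.
\end{lemma}

\begin{proof}
A player is \emph{exposed} in a priority round if she wins with a bid above her cap. If a burning round does not have its prescribed outcome, the winner is exposed when the payment is positive, and the named player is exposed otherwise. Nobody is exposed in a closing round.

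The players follow the schedule until the first exposure, bidding zero if a prescribed bid is unaffordable. From then on, the exposed player bids zero and the others use the upper-bound strategies of Theorem~\ref{thm:main} against her. Choose $\eta$ so small that, in the absence of exposure, the following hold up to the start of the closing rounds: all prescribed bids are affordable, each budget is at least half its nominal value, and each share is within $1/T$ of its nominal value.

Fix a player $i$, and let the others follow these strategies. Then only $i$ can be exposed. We show by backward induction that, at every history without exposure, she cannot expect more than her scheduled utility.

In the closing rounds, every player $j<i$ with value $1$ bids more than $i$'s entire budget. Player $j$ can afford this $m_0$ times, because $2\varepsilon m_0\le1/2$. So $i$ can get at most $w_i$ per round. If $i=1$, the schedule gives her the good whenever she values it during the whole final block, and she cannot do better there. If $i\ge2$, then \eqref{eq:end} and the choice of $m_0$ show that coordinate $i$ of \eqref{eq:safe} also holds in the priority rounds of the final block.

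It remains to consider a round in which coordinate $i$ of \eqref{eq:safe} holds. If $i$ is exposed, no other player pays anything in that round, so her share does not rise. Both her floor and its derivative are at most $1$. By Theorem~\ref{thm:main}, her expected utility from this round onward is then at most
\[
1+\bigl(mf_i(\beta)+1\bigr)+(n-1)^2\le u_i .
\]
If she is not exposed, her continuation utility is at most $u_i$ by induction. Any bid therefore yields at most $u_i$ plus her value times the probability of winning without exposure. Her prescribed bid maximizes this last term. Indeed, in a priority round with value $1$ she bids the highest amount that avoids exposure. In a burning round only the named player can win without exposure, and her prescribed bid wins surely.
\end{proof}

\subsection{Steering the budgets}

\begin{proof}[Proof of Proposition~\ref{prop:folk}]
For each $x\in\mathcal P$, there is an infinite sequence of lists whose first $j$ priority vectors sum to within $n+1$ of $jx$ in every coordinate, for every $j$. To construct it, write $x=\sum_{l=1}^{n+1}\mu_lw^{\pi_l}$ as a convex combination. At step $j$, choose an index $l$ that has been used fewer than $j\mu_l$ times. No count ever exceeds its target by more than $1$, so the total excess and the equal total deficit are at most $n+1$.

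The \emph{surplus} of a schedule with length $L$, initial shares $\beta$ and total utility vector $u$ is $\min_i(u_i-Lf_i(\beta))$. Suppose that an admissible schedule from $\beta$ has surplus at least $n^2+n+1$, and that $x\in\mathcal P$ satisfies $x\ge f(\beta)$. Place the first $j$ rounds of the sequence for $x$, in reverse order, in front of the schedule. Each new round satisfies \eqref{eq:safe}, so the result is admissible. We call this \emph{extending by $x$}.

Call $\beta$ \emph{supported} if admissible schedules from $\beta$ have arbitrarily large surplus. By \eqref{eq:end}, long final blocks show that $\bend$ is supported. Support passes backward through a burning round as follows.

\smallskip
\emph{Claim.} Suppose that one burning round turns $\beta$ into a supported $\beta'$, and that some $x\in\mathcal P$ satisfies $x>f(\beta)$ and $x>f(\beta')$. Then $\beta$ is supported.

\smallskip
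Take an admissible schedule from $\beta'$ with surplus at least $n^2+n+1$, and extend it by $x$ for $j$ rounds. Since $x>f(\beta)$, its utility minus its length times $f(\beta)$ tends to infinity with $j$ in every coordinate. For large $j$ we may therefore put the burning round in front, after rescaling money. The resulting schedules are admissible and have unbounded surplus. This proves the claim.

Let $\mathcal O$ be the convex set of positive share vectors with $\beta_1>\beta_1^*$. It contains $\alpha$ and $\bend$. Given $\beta^0\in\mathcal O$, Lemma~\ref{lem:polytope} provides $x\in\mathcal P$ with $x>f(\beta^0)$, and this inequality persists near $\beta^0$. For $\beta$ and $\beta'$ close to $\beta^0$, put $t=\min_i\beta_i/\beta_i'$. Lowering the budgets one at a time from $\beta$ to $t\beta'$ takes at most $n$ burning rounds, and all intermediate shares stay close to $\beta^0$. By the claim, if $\beta'$ is supported then so is $\beta$. The roles of the two vectors can be exchanged, so being supported is locally constant on $\mathcal O$. Since $\mathcal O$ is connected, $\alpha$ is supported.

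Fix an admissible schedule from $\alpha$ with surplus at least $n^2+n+1$, and let $L$ be its length. The target $x$ of the proposition lies in $\mathcal P$ by Lemma~\ref{lem:polytope}. For $T\ge L$, extend the schedule by $x$ for $T-L$ rounds. Its utility vector is $Tx+O(1)$, and Lemma~\ref{lem:enforce} makes it an equilibrium.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poa}}

\emph{Reduction to Bernoulli values.} Suppose that $\lambda>1$ and that an allocation rule gives each player more than $\lambda\phi(\alpha_i,D_i)$. View the rule as a function of the ranks, and let $\xi_i(r)$ be the probability that $i$ wins at rank $r$. Then
\[
\int_0^1Q_i(r)\bigl(\xi_i(r)-\lambda r^{a_i}\bigr)\,dr>0.
\]
Since $Q_i$ is a nonnegative mixture of indicators of upper intervals, some $s_i\in[0,1)$ satisfies $\int_{s_i}^1(\xi_i(r)-\lambda r^{a_i})\,dr>0$. By continuity we may take $s_i>0$. In the Bernoulli instance with $p_i=1-s_i$, the same rule applied to randomized ranks gives a vector $u>\lambda f(\alpha)$. This also forces $\alpha\ne\beta^*$.

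\emph{Part (i).} By Theorem~\ref{thm:main}, every accumulation point of $o(T)$-equilibria dominates the floor vector. Its price of anarchy is therefore at most $\Lambda(\alpha)$. Conversely, $\Lambda(\alpha)>1$ by Lemma~\ref{lem:polytope}. For $1<\lambda<\Lambda(\alpha)$, the reduction gives a Bernoulli instance with $\alpha\ne\beta^*$ in which $f(\alpha)$ has price of anarchy at least $\lambda$. By Proposition~\ref{prop:folk}, $f(\alpha)$ is a limit of per-round utility vectors of exact equilibria.

\emph{Part (ii).} Suppose that $\lambda>1$ and $\lambda f(\alpha)\in\mathcal Q$ in a Bernoulli instance. Note that $f_i(\alpha)=h_ig(\alpha_i/h_i)$. Let $y$ be the nonincreasing step function on $[0,\infty)$ that takes the value $g(\alpha_i/h_i)$ on an interval of length $h_i$ for each $i$, and is zero afterward. The constraints defining $\mathcal Q$ give
\[
\int_0^ty\le\frac{1-e^{-t}}{\lambda}
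\]
at the breakpoints. The right-hand side is concave and increasing, so this holds for all $t$. The convexity of $\psi$ gives
\[
J(\lambda)-\int_0^\infty\psi(y(t))\,dt\ge\int_0^\infty\psi'(y(t))\bigl(e^{-t}/\lambda-y(t)\bigr)\,dt\ge0 .
\]
The last inequality holds because $\psi'(y(t))$ is a nonnegative combination of indicators of initial intervals. Since $\int\psi(y)=\sum_i\alpha_i=1$, we get $\lambda\le\lambda^*$. By the reduction, $\Lambda\le\lambda^*$.

For the converse, fix $1<\lambda<\lambda^*$, so that $J(\lambda)>1$. Choose $0=t_0<\dots<t_n$ with $\int_{t_{i-1}}^{t_i}\psi(e^{-t}/\lambda)\,dt=1/n$, and put $h_i=t_i-t_{i-1}$. The endpoint $t_n$ does not depend on $n$, so $\max_ih_i\to0$ as $n\to\infty$. With equal shares,
\[
f_i=h_i\,g\Bigl(\frac1{nh_i}\Bigr)\le\frac{h_ie^{-t_{i-1}}}{\lambda}.
\]
The priority vector of $(1,\dots,n)$ has $w_i=e^{-t_{i-1}}-e^{-t_i}\ge h_ie^{-t_i}\ge\lambda e^{-h_i}f_i$. Hence $\liminf_n\Lambda(1/n,\dots,1/n)\ge\lambda$.

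\emph{Part (iii).} By Theorem~\ref{thm:main}, each equilibrium gives player $i$ at least $P_T(a_i)\phi(\alpha_i,D_i)$. Now apply part (ii). \qed

\section{Further questions and extensions}

\begin{enumerate}[label=\textbf{Q\arabic*.},leftmargin=2.5em]
\item \textbf{The uniform coefficient.} The logarithm in \eqref{eq:headline} has coefficient $1$. Theorem~\ref{thm:second} shows that $2/3$ is the best coefficient when the bounded remainder may depend on $\alpha$ and $D$. We have not proved a bound with coefficient $2/3$ and a distribution-free remainder.
\item \textbf{Equilibrium refinements.} Our equilibria rely on punishments that need not be credible, and on the indifference of players with value zero. The price of anarchy of perfect or Markov equilibria may be smaller than $\lambda^*$.
\item \textbf{General equilibrium payoffs.} Bernoulli values suffice to determine the worst case. Which utility vectors arise from exact equilibria for other distributions remains open.
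\end{enumerate}

\section{Conclusion}

The virtual first-price auction secures each player her fair floor up to a relative loss that is bounded in terms of her share and the horizon alone. For every integrable distribution and fixed share, the loss is $\kappa\log T+O(1)$. Exact equilibria can hold all players to their floors at once, so the asymptotic Pareto price of anarchy equals $\lambda^*=1.2828\ldots$.

\end{document}
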